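\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Zeros and signs of the coefficients of infinite products]{Zeros and signs of the Taylor coefficients of periodic infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P55, 11F20, 11F30, 11L05}

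\begin{document}

\begin{abstract}
Let $a(n)$ be a real periodic sequence and write
$$\prod_{n\ge1}(1-q^n)^{a(n)}=\sum_{n\ge0}g(n)q^n.$$
We prove that every instance of $g$ vanishing on an arithmetic progression comes from a product with symmetric integer exponents, that is, from a modular unit. For symmetric products whose exponents are not all integers, we prove that all but finitely many integers lie in a progression on which $g$ either vanishes or has an asymptotic formula of Hardy--Ramanujan type. Exceptional integers do occur, and the signs of $g(n)$ need not be eventually periodic. One example is the $3/2$-th power of Ramanujan's cubic continued fraction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Throughout, $|q|<1$ and
$$(z;q)_\infty:=\prod_{k\ge0}(1-zq^k),\qquad (z_1,z_2;q)_\infty:=(z_1;q)_\infty(z_2;q)_\infty.$$

In 1978, Richmond and Szekeres \cite{RS} applied the circle method to a family of infinite products and found two phenomena. The coefficients of the Rogers--Ramanujan continued fraction have eventually periodic signs, and the coefficient of $q^{4n+2}$ in
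\begin{equation}\label{eq:GG}
\frac{(q,q^7;q^8)_\infty}{(q^3,q^5;q^8)_\infty}
\end{equation}
is zero for every $n$. Families with vanishing coefficients were later constructed by Andrews and Bressoud \cite{AB}, Alladi and Gordon \cite{AG}, Chern and Tang \cite{CT}, and Daniels, Huber, McLaughlin and Ye \cite{DHMY}. For further periodic sign patterns, see \cite{BBHK,BHHK,CY,Wan}.

Chern \cite{Che} gave a common treatment of the products
\begin{equation}\label{eq:Chern}
\prod_{j=1}^J(q^{r_j},q^{m_j-r_j};q^{m_j})_\infty^{\delta_j}\qquad(1\le r_j<m_j)
\end{equation}
with integers $\delta_j$. Under an inequality on the parameters, he expressed the coefficients, up to a bounded error, as sums of Bessel functions multiplied by exponential sums. To find a sign, one examines the largest Bessel term, and passes to the next one on those residue classes where the exponential sum vanishes. Schlosser and Zhou \cite{SZ} took up real exponents and conjectured periodic sign patterns for the real powers of several classical products. These conjectures have been decided in \cite{BHK,HL,Pad}. Padhi's work \cite{Pad} shows in particular that the secondary terms matter.

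The known vanishing theorems give sufficient conditions, and the known sign theorems rest on evaluating the first few exponential sums of a given product or family. The closest general result that we know is due to Gun and Oesterl\'e \cite{GO}: a pole at a cusp produces at least one progression on which the coefficients are eventually nonzero. Two questions therefore present themselves. Which products can have coefficients vanishing on a progression? And do the successive Bessel terms always lead to a periodic sign pattern?

We show that vanishing always comes from a product \eqref{eq:Chern} in which each $1-q^n$ has an integer exponent, even when nonmodular products and real exponents are admitted. For real exponents the answer to the second question is no, and we prove a structure theorem that takes the place of periodicity.

\subsection{Notation and main results}

Let $\fH$ be the upper half plane, $e(x):=e^{2\pi ix}$ and $q=e(\tau)$. Let $\boldsymbol\mu_d$ be the group of $d$-th roots of unity. Constants may depend on the product under discussion.

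A \emph{periodic product} is a series
$$G(q)=\prod_{n\ge1}(1-q^n)^{a(n)}=\sum_{n\ge0}g(n)q^n,$$
where $a:\Z\to\R$ is periodic. We call the numbers $a(n)$ its \emph{exponents}. We say that $G$ is \emph{symmetric} if $a(0)=0$ and $a(-n)=a(n)$ for all $n$. The symmetric products are exactly the products \eqref{eq:Chern} with real $\delta_j$.

A residue class is \emph{null} if $g(n)=0$ for all $n\ge0$ in it. It is \emph{regular}, with rate $\lambda>0$, if there is a real $C\ne0$ such that
$$g(n)\sim Cn^{-3/4}e^{\lambda\sqrt n}\qquad\text{as $n\to\infty$ in the class}.$$

Our first result is a converse to the vanishing theorems.

\begin{theorem}\label{th:vanish}
Let $G$ be a periodic product with a null class $b\bmod M$. Then $M$ has a divisor $d>1$ such that $b\bmod d$ is null and
$$a(n)=a(-n)\in\Z\qquad\text{whenever } d\nmid n.$$
Hence $G(q)=G_0(q)H(q^d)$, where $H$ is a periodic product and $G_0$ is a symmetric product with integer exponents for which $b\bmod d$ is null.
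\end{theorem}

The symmetry in this theorem reflects a general principle. Let $\cR$ be the ring of power series whose coefficients are bounded by a polynomial in the index. Call $a(n)-a(-n)$ the \emph{odd part} of $G$.

\begin{theorem}\label{th:split}
Suppose that $\sum_iP_iG_i=0$ is a finite sum, with $P_i\in\cR$ and periodic products $G_i$. Then the terms for which $G_i$ has any one given odd part already sum to zero.
\end{theorem}

We turn to signs.

\begin{theorem}\label{th:structure}
Let $G$ be a symmetric product whose exponents are not all integers.
\begin{enumerate}
\item[(i)] All but finitely many integers lie in a null class or a regular class.
\item[(ii)] There is $c>0$ with the following property. For all large $X$, finitely many null classes and regular classes of rate at least $1/X$ cover $\Z$ apart from a set of density at most $\exp(-cX/\log X)$.
\end{enumerate}
\end{theorem}

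The exceptions in (i) cannot be removed, and infinitely many classes may be needed.

\begin{theorem}\label{th:aperiodic}
The signs of $g(n)$ are not eventually periodic for the following products.
\begin{enumerate}
\item[(i)] Let $3/2\le\delta\le7/2$ with $\delta\ne2,3$, and let
$$G(q)=\frac{(q,q^5;q^6)_\infty^{\delta}\,(q^2,q^4;q^6)_\infty^{2\delta-3}}{(q^3;q^6)_\infty^3}.$$
For every $M\ge1$, $g(n)$ is infinitely often positive and infinitely often negative in the class $-1\bmod M$.
\item[(ii)] Let $0<\delta<1$, and let
$$G(q)=\left(\frac{(q,q^7;q^8)_\infty(q^4,q^{12};q^{16})_\infty}{(q^3,q^5;q^8)_\infty(q^8,q^8;q^{16})_\infty}\right)^{\delta}.$$
The same conclusion holds in the class $2m\bmod 2^jm$, for every odd $m\ge1$ and every $j\ge2$.
\end{enumerate}
\end{theorem}

For large powers of a fixed product, periodicity is restored.

\begin{theorem}\label{th:large}
Let $G$ be a symmetric product which is not a series in $q^d$ for any $d>1$. There are $M$ and $\delta_0$ such that, for every real $\delta$ with $|\delta|\ge\delta_0$, every class modulo $M$ is regular for $G^\delta$.
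\end{theorem}

\begin{remark}
The proof of Theorem \ref{th:structure} uses nonintegrality in an essential way. Integer exponents lead to classical Kloosterman sums, and that theorem does not cover them. Nor do we claim that only finitely many coefficients vanish outside the null classes.
\end{remark}

\section{Applications of the main results}

\subsection{Ramanujan's cubic continued fraction}

The cubic continued fraction is
$$\cfrac{q^{1/3}}{1+\cfrac{q+q^2}{1+\cfrac{q^2+q^4}{1+\cdots}}}=q^{1/3}\frac{(q,q^5;q^6)_\infty}{(q^3,q^3;q^6)_\infty}.$$
The $3/2$-th power of its product part is the case $\delta=3/2$ of Theorem \ref{th:aperiodic}(i). Here only the denominators $k\equiv3\pmod 6$ contribute Bessel terms, and $k$ gives the rate $2\pi/k$. Formula \eqref{eq:w-cubic} below yields the following eventual signs.
$$\begin{array}{c|c|c|c}
k&\text{positive}&\text{negative}&\text{still undecided}\\\hline
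3&0\bmod3&1\bmod3&-1\bmod3\\
9&2\bmod9&5\bmod9&-1\bmod9\\
15&17,\,26\bmod45&8,\,35\bmod45&-1\bmod45
\end{array}$$
This table never closes, because all the exponential sums vanish at $n=-1$. The denominators $k\le X$ leave undecided the class $-1\bmod\operatorname{lcm}(1,\dots,\lfloor X\rfloor)$, which has density $e^{-O(X)}$. So Theorem \ref{th:structure}(ii) is sharp up to the factor $\log X$.

At the excluded values $\delta=2$ and $3$, the product is a series in $q^3$ times $\sum_{n\in\Z}(-1)^nq^{n^2}$ and $(q;q)_\infty^3$ respectively. In both cases the class $-1\bmod 3$ is null. In the same way, Theorem \ref{th:aperiodic}(ii) deforms the vanishing in \eqref{eq:GG}.

\subsection{Real powers of classical products}

Under the hypothesis of Theorem \ref{th:structure}, part (ii) shows that the three sets on which $g(n)$ is positive, negative or zero have natural densities. If $a(1)\notin\Z$, then Theorem \ref{th:vanish} excludes null classes, so the zeros have density $0$.

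This applies to every nonintegral real power of $(q;q)_\infty/(q^p;q^p)_\infty$, of \eqref{eq:GG}, and of the product part of the Rogers--Ramanujan continued fraction, all of which are studied in \cite{SZ}. By Theorem \ref{th:large}, all their sufficiently large real powers have eventually periodic signs and only finitely many zero coefficients.

\subsection{Nonmodular products}

If $a(1)\ne a(-1)$, then there is no null class. Indeed $g$ does not even vanish eventually on a progression, since such a progression contains a null class.

Theorem \ref{th:split} shows that the series $(q^r;q^m)_\infty$ with $1\le r<m/2$ are algebraically independent over $\cR$, since distinct monomials in them have distinct odd parts. The ring $\cR$ contains the theta series and partial theta series in $q$, together with their derivatives. It also follows that any polynomial identity among periodic products breaks into pieces each of which, after division by one product, involves only products with $a(-n)=a(n)$.

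\section{Modular functions with a character}\label{sec:modular}

By a \emph{congruence function} we mean a holomorphic function on $\fH$ that is invariant under some $\Gamma(N)$ and meromorphic at the cusps. This class is stable under composition with $GL_2^+(\Q)$. For the product $G$ in \eqref{eq:Chern}, put
$$f(\tau):=e(\alpha\tau)G(q),\qquad \alpha:=\sum_{j=1}^J\frac{\delta_jm_j}{2}B_2\Big(\frac{r_j}{m_j}\Big),\qquad B_2(x):=x^2-x+\frac16 .$$
We use two standard facts.
\begin{enumerate}
\item[(F1)] If the $\delta_j$ are integers, then $f$ is a congruence function without zeros. Up to a constant it is a product of powers of Siegel functions \cite[Chs.~2 and 3]{KL}.
\item[(F2)] If the Fourier coefficients of a congruence function lie in a number field, then their denominators are bounded. This follows from \cite[Theorem 3.52]{Shi} after multiplying by a power of the discriminant.
\end{enumerate}

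Now let the $\delta_j$ be real. Write $G=\prod G_j^{\delta_j}$ and $f=\prod f_j^{\delta_j}$ according to \eqref{eq:Chern}, and let $N_0\ge3$ be a common level of the $f_j$. Under $\gamma\in\Gamma(N_0)$, each $\log f_j$ changes by a constant in $2\pi i\Z$. Hence
$$f(\gamma\tau)=\chi(\gamma)f(\tau)\qquad(\gamma\in\Gamma(N_0))$$
for a unitary character $\chi$. Up to factors of modulus one, there are therefore only finitely many functions $f\circ\sigma$ with $\sigma\in SL_2(\Z)$. Each has the form
\begin{equation}\label{eq:cusp}
f(\sigma\tau)=e(-\mu\tau)\sum_{j\ge0}c_je(j\tau/N_0),\qquad c_0\ne0.
\end{equation}
If $\sigma$ has first column $(h,k)$ and $d_j=\gcd(m_j,k)$, then by \cite[Section 4]{Che}
\begin{equation}\label{eq:order}
\mu=\mu(h/k)=-\sum_{j=1}^J\frac{\delta_jd_j^2}{2m_j}B_2\Big(\Big\{\frac{r_jh}{d_j}\Big\}\Big).
\end{equation}

For $x\in\Q$ with denominator $k$, the translate $f_x(\tau):=f(\tau+x)$ transforms by a unitary character $\chi_x$ of $\Gamma(N_0k^2)$. This character depends only on $x\bmod1$.

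\begin{lemma}\label{le:constant}
Let $F$ be holomorphic on $\fH$ and transform by a unitary character of a congruence subgroup. If $F$ is bounded at every cusp, then it is constant.
\end{lemma}

\begin{proof}
The function $|F|$ extends continuously to the compact modular curve, and so attains a maximum. At a cusp where $|F|\ne0$, the function $F$ is holomorphic in the local parameter. The maximum principle applies.
\end{proof}

\section{Farey arcs and a transformation formula}

In this section $G$ is symmetric. For $x\in\Q$, define numbers $w_\Lambda(x)$, $\Lambda\in\R$, by
\begin{equation}\label{eq:w}
f(x-1/\tau)=e(\alpha x)\sum_\Lambda w_\Lambda(x)e(-\Lambda\tau).
\end{equation}
Equivalently, $G(e(x+iy))=e^{2\pi\alpha y}\sum_\Lambda w_\Lambda(x)e^{2\pi\Lambda/y}$. So $w_\Lambda(x)$ depends only on $x\bmod 1$.

If $x=h/k$ and $\sigma=\mat{h}{h_1}{k}{k_1}\in SL_2(\Z)$, then $x-1/\tau=\sigma(\tau/k^2-k_1/k)$. Thus \eqref{eq:w} is a rewriting of \eqref{eq:cusp}. It follows that the $w_\Lambda(x)$ with $\Lambda>0$ are bounded, and that there is a finite set $\cM$ of positive reals such that
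\begin{equation}\label{eq:support}
\Lambda>0,\quad w_\Lambda(h/k)\ne0\quad\Longrightarrow\quad \Lambda k^2\in\cM.
\end{equation}
For $\Lambda>0$, put
$$X_\Lambda:=\{x\in\Q/\Z:w_\Lambda(x)\ne0\},\qquad K_\Lambda(n):=\sum_{x\in X_\Lambda}w_\Lambda(x)e(-nx).$$
Each $X_\Lambda$ is finite, so $K_\Lambda$ is periodic. The $\Lambda$ with $X_\Lambda\ne\emptyset$ are bounded and accumulate only at $0$.

\begin{proposition}\label{pr:circle}
Let $\Lambda>0$, and let $M$ be a common period of the $K_{\Lambda'}$ with $\Lambda'\ge\Lambda$. If $K_\Lambda(b)\ne0$, then $b\bmod M$ is regular with rate at least $4\pi\sqrt\Lambda$.
\end{proposition}

\begin{proof}
We follow Rademacher's method in the form given in \cite{Che}. Let $Q=\lfloor\sqrt n\rfloor$. Write $g(n)=\int f(\tau)e(-(n+\alpha)\tau)\,d\tau$ over a unit segment of the line $\Im\tau=Q^{-2}$, and cut this segment into Farey arcs of order $Q$. On the arc of $x=h/k$ we have $\Im(-1/(\tau-x))\ge k^2/2$. So the terms of \eqref{eq:w} with nonpositive index are uniformly bounded there in total, and they contribute $O(1)$ to $g(n)$.

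For $\Lambda'k^2\in\cM$, \cite[Lemma 8.1]{Che} states that the integral of
$$e\big(\Lambda'/(\tau-x)-(n+\alpha)(\tau-x)\big)$$
over this arc is $2\pi\sqrt{\Lambda'/(n+\alpha)}\,I_1\big(4\pi\sqrt{\Lambda'(n+\alpha)}\big)+O(1/n)$. There are $O(n)$ such integrals. Hence
$$g(n)=2\pi\sum_{\substack{x=h/k\bmod1\\k\le Q}}\ \sum_{\Lambda'>0}w_{\Lambda'}(x)e(-nx)\sqrt{\frac{\Lambda'}{n+\alpha}}\,I_1\big(4\pi\sqrt{\Lambda'(n+\alpha)}\big)+O(1).$$
Let $\Lambda_1\ge\Lambda$ be the largest index with $K_{\Lambda_1}(b)\ne0$. For large $n\equiv b\pmod M$, the terms with $\Lambda'>\Lambda_1$ cancel. Those with $\Lambda'<\Lambda_1$ are exponentially smaller than the $\Lambda_1$ term. Since $I_1(z)\sim e^z/\sqrt{2\pi z}$, we obtain
\[g(n)\sim 2^{-1/2}\Lambda_1^{1/4}K_{\Lambda_1}(b)\,n^{-3/4}e^{4\pi\sqrt{\Lambda_1n}}.\qedhere\]
\end{proof}

For a general character $\chi$, the twisted multiplicativity of classical Kloosterman sums is not available. The next formula serves as a substitute.

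\begin{proposition}\label{pr:transform}
Fix $\Lambda>0$. Let $N$ be divisible by $N_0$, and by $N_0k^2$ for each positive integer $k$ with $\Lambda k^2\in\cM$. For $\gamma\in\Gamma(N)$, put
$$A_n(\gamma):=\sum_{x\in X_\Lambda}w_\Lambda(x)e(-nx)\chi_x(\gamma).$$
Then for all large primes $p\equiv1\pmod N$ and all integers $n$,
\begin{equation}\label{eq:transform}
K_{\Lambda/p^2}(n)=\sum_{\substack{h\bmod p\\p\nmid h}}A_n(\gamma)\,e\Big(-\frac{\Lambda c+(n+\alpha)h}{p}\Big),\qquad\gamma=\begin{pmatrix}v&h\\c&p\end{pmatrix}\in\Gamma(N).
\end{equation}
Here each summand depends only on $h\bmod p$, and not on the choice of $\gamma$.
\end{proposition}

\begin{proof}
Each nonzero residue modulo $p$ is represented by such a matrix: take $h$ and $c$ divisible by $N$, with $hc\equiv-1\pmod p$.

Let $k'$ be the denominator of a point of $X_{\Lambda/p^2}$. By \eqref{eq:support}, $k'/p$ lies in a fixed finite set of rationals. So for large $p$ we have $k'=pk$, where $k$ is an integer with $p\nmid k$ and $\Lambda k^2\in\cM$. The point is then uniquely of the form $x+h/p$, where $x$ has denominator $k$ and $p\nmid h$.

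A direct computation gives $h/p-1/\tau=\gamma(-1/z)$ with $z=\tau/p^2+c/p$. Therefore
$$f(x+h/p-1/\tau)=\chi_x(\gamma)f(x-1/z).$$
Comparing coefficients in \eqref{eq:w}, we get
$$w_{\Lambda/p^2}(x+h/p)=\chi_x(\gamma)\,w_\Lambda(x)\,e\big(-(\Lambda c+\alpha h)/p\big).$$
Multiply by $e(-n(x+h/p))$, and sum over $x$ and then over $h$.
\end{proof}

\section{Some auxiliary results}

\subsection{Growth at roots of unity}

For a periodic sequence $a$ and $n\in\Z\setminus\{0\}$, put
$$\beta_a(n):=-\sum_{l\ge1,\ l\mid n}\frac{a(n/l)}{l},\qquad\text{so that}\quad\log G(q)=\sum_{n\ge1}\beta_a(n)q^n.$$
If $d\nmid n$, then $d$ divides no divisor of $n$. Induction on $n$ therefore gives
\begin{equation}\label{eq:invert}
\beta_a(n)=0\text{ for all $n\ge1$ with } d\nmid n\quad\Longrightarrow\quad a(n)=0\text{ whenever }d\nmid n.
\end{equation}

Let $\cU$ be the group of series $U=\exp\big(\sum_{n\ge1}\beta(n)q^n\big)$ in which $\beta$ is a finite sum of sequences $c(n)\beta_a(n)$, with $c$ and $a$ complex and periodic. It contains $G(\xi q^s)$ for every periodic product $G$, root of unity $\xi$ and integer $s\ge1$. Note that $U'/U\in\cR$.

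\begin{lemma}\label{le:mean}
For $U\in\cU$ and $x\in\Q$, there is a number $V_U(x)$ such that
$$\log U\big(e(x)e^{-t}\big)=\frac{V_U(x)+o(1)}{t}\qquad(t\to0,\ |\arg t|\le\pi/4).$$
If $V_U=0$, then $U=1$. If $V_U$ is real valued, then $\beta(-n)=\overline{\beta(n)}$ for all $n\ne0$.
\end{lemma}

\begin{proof}
Write $\beta=\sum_{l\ge1}\beta^{(l)}$ according to the divisor $l$ in the definition of $\beta_a$. The sequence $\beta^{(l)}$ is periodic, supported on the multiples of $l$, and of size $O(1/l)$. So its averages over $[1,X]$ are $O(l^{-2})$ uniformly in $X$. Hence the mean value $V_U(x)$ of $\beta(n)e(nx)$ over $n\ge1$ exists and can be computed term by term. Partial summation gives the asymptotic formula.

Fix $n_0\ne0$, and let $T=j!$ with $j$ large. The mean of $\beta$ over the positive integers $n\equiv n_0\pmod T$ is
$$\sum_{x\in T^{-1}\Z/\Z}V_U(x)e(-n_0x).$$
On this class, $\sum_{l\le j}\beta^{(l)}$ is constant and equal to $\beta(n_0)$. The multiples of any $l$ have relative density at most $|n_0|/l$ in the class, so the terms $l>j$ contribute $O(|n_0|/j)$. Thus the displayed sum tends to $\beta(n_0)$ as $j\to\infty$. This holds for both signs of $n_0$, and the two assertions follow.
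\end{proof}

A nonzero congruence function has rational order at each cusp. Consequently,
\begin{equation}\label{eq:rational}
e(\kappa\tau)U(q)\text{ is a congruence function}\quad\Longrightarrow\quad V_U(x)\in\pi^2\Q\ \text{ for all }x\in\Q.
\end{equation}

The next proof begins with the Wronskian device familiar from the Borel--Cartan theory of unit equations \cite{Car}.

\begin{lemma}\label{le:wronskian}
Suppose that $P_0U_0+\dots+P_sU_s=0$, where $P_i\in\cR\setminus\{0\}$ and $U_i\in\cU$. Suppose also that any $s$ of the terms are linearly independent over $\CC$. Then $V_{U_i/U_0}$ is real valued for each $i$.
\end{lemma}

\begin{proof}
Let $W_i$ be the Wronskian of the terms other than the $i$-th. Then $W_i=\pm W_0\ne0$. Since $\cR$ is closed under differentiation and contains each $U_j'/U_j$, we have $W_i=R_i\prod_{j\ne i}U_j$ with $R_i\in\cR$. Hence $U:=U_i/U_0=\pm R_i/R_0$.

Fix $x\in\Q$, and put $q=e(x-1/z)$ with $\Im z>1$. Then $1-|q|\gg|z|^{-2}$, so $R_i$ and $R_0$ become bounded after division by a power of $z$. Thus $U$ is a zero-free quotient of two bounded holomorphic functions on this half plane. After removing their common Blaschke product, we see that $\log|U|$ is a difference of two positive harmonic functions. By the Herglotz representation, $\log|U|/\Im z$ has one and the same limit as $z\to\infty$ along the rays $\arg z=\pi/4$ and $\arg z=3\pi/4$. For these facts, see \cite[Chs.~I and II]{Gar}.

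On the other hand, Lemma \ref{le:mean} with $t=2\pi i/z$ shows that on these rays
$$2\pi\log|U|=\Re V_U(x)\,\Im z+\Im V_U(x)\,\Re z+o(|z|).$$
Therefore $\Im V_U(x)=0$.
\end{proof}

\subsection{Integrality}

Let $\varphi:\R\to\R$ be a $\Q$-linear map vanishing on $\Q$. We write $G^\varphi$ for the product with exponents $\varphi(a(n))$. Part (b) below is a standard argument for modular units; compare \cite[Ch.~4]{KL}.

\begin{lemma}\label{le:integral}
Fix roots of unity $\xi,\xi'$ and positive integers $s,t$, and put $U_G:=G(\xi q^s)/G(\xi'q^t)$. Let $G$ be symmetric, and suppose that $e(\kappa\tau)U_G$ is a congruence function for some real $\kappa$.
\begin{enumerate}
\item[(a)] We have $U_{G^\varphi}=1$ for every $\varphi$ as above.
\item[(b)] If the exponents of $G$ are rational, then the coefficients of $U_G$ are algebraic integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $G=\prod G_j^{\delta_j}$ as in Section \ref{sec:modular}, so that $G^\varphi=\prod G_j^{\varphi(\delta_j)}$. Fix $x\in\Q$ and put $v_j=V_{U_{G_j}}(x)/\pi^2$. By (F1) and \eqref{eq:rational}, the numbers $v_j$ and $\sum\delta_jv_j$ are rational. Applying $\varphi$ gives $\sum\varphi(\delta_j)v_j=0$. So $V_{U_{G^\varphi}}=0$, and Lemma \ref{le:mean} applies.

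(b) The coefficients of $U_G$ and $U_G^{-1}$ lie in a cyclotomic field, and by (F2) they are bounded at each finite place. At such a place, the supremum of the absolute values of the coefficients is multiplicative, by Gauss's lemma. It is at least $1$ for both series, since their constant terms are $1$. Hence it equals $1$ for both.
\end{proof}

\subsection{Two lemmas on primes}

\begin{lemma}\label{le:primes}
Let $N\ge3$, and let $B$ be a finite linear combination of characters of $\Gamma(N)$. Suppose that $B$ vanishes identically on no congruence subgroup. Then there is a reduced residue class in which every large prime is the lower right entry of some $\gamma\in\Gamma(N)$ with $B(\gamma)\ne0$.
\end{lemma}

\begin{proof}
Let $T=\mat{1}{N}{0}{1}$. The values of the characters at $T$ generate a finitely generated subgroup of $\CC^\times$. Let $R$ be the order of its torsion subgroup. Choose $\gamma_0\in\Gamma(NR)$ with $B(\gamma_0)\ne0$, and let $(c_0,p_0)$ be its bottom row. We may assume $c_0\ne0$. Indeed, $t\mapsto B\big(\gamma_0\mat{1}{0}{NRt}{1}\big)$ is a nonzero exponential sum, so it is nonzero for infinitely many integers $t$.

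Now $B(\gamma_0T^{Rt})=\sum_iC_iz_i^t$, where the distinct numbers $z_i$ lie in a torsion-free group. This sum is nonzero at $t=0$. By the Skolem--Mahler--Lech theorem \cite{Lec}, it has only finitely many integer zeros. The lower right entry of $\gamma_0T^{Rt}$ is $p_0+c_0NRt$, and $\gcd(p_0,c_0NR)=1$.
\end{proof}

\begin{lemma}\label{le:kummer}
Let $r\ge0$, and let the reals $1,\theta_1,\dots,\theta_r$ be linearly independent over $\Q$. Let $\mathbb{K}\subset\CC$ be a finitely generated field containing the $e(\theta_i)$. For all large primes $p$, any $p-1$ of the numbers
$$e\big((j_0+j_1\theta_1+\dots+j_r\theta_r)/p\big)\qquad(0\le j_i<p)$$
are linearly independent over $\mathbb{K}$.
\end{lemma}

\begin{proof}
The algebraic numbers in $\mathbb{K}$ form a number field, so $[\mathbb{K}(\boldsymbol\mu_p):\mathbb{K}]=p-1$ for large $p$. The group $\mathbb{K}^\times$ is the product of a finite group and a free abelian group. The $e(\theta_i)$ are multiplicatively independent, so for large $p$ they are independent modulo $p$-th powers in $\mathbb{K}$. Taking norms shows that they remain so in $\mathbb{K}(\boldsymbol\mu_p)$.

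By Kummer theory, the $p^r$ listed numbers with $j_0=0$ are linearly independent over $\mathbb{K}(\boldsymbol\mu_p)$. Hence the coefficients of any $\mathbb{K}$-linear relation among the listed numbers are independent of $j_0$. A nontrivial relation therefore has at least $p$ terms.
\end{proof}

\section{Null classes}

We shall use the fact that every linear relation in a finite family of vectors is a linear combination of relations with minimal support.

\begin{proof}[Proof of Theorem \ref{th:split}]
Discard the terms with $P_i=0$. Suppose that $P_iG_i$ and $P_jG_j$ occur in one minimal relation over $\CC$, and let $a$ be the exponent sequence of $G_i/G_j$. By Lemmas \ref{le:wronskian} and \ref{le:mean}, $\beta_a$ is even. Applying \eqref{eq:invert} to the odd part of $a$, with $d$ any large integer, shows that $a$ is even. So each minimal relation involves only one odd part, and the theorem follows.
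\end{proof}

For a periodic product $G$, let $D(G)$ be the set of roots of unity $\zeta$ such that $G(\zeta q)/G(q)$ is a congruence function. This set is a group.

\begin{proposition}\label{pr:D}
If $\boldsymbol\mu_d\subset D(G)$, then $a(n)=a(-n)\in\Z$ whenever $d\nmid n$.
\end{proposition}

\begin{proof}
Let $\zeta=e(1/d)$. The series $G(\zeta q)/G(q)$ has $\beta(n)=(\zeta^n-1)\beta_a(n)$. By \eqref{eq:rational} and Lemma \ref{le:mean}, $\beta_a(-n)=\beta_a(n)$ for $d\nmid n$. So $a(-n)=a(n)$ for $d\nmid n$, by \eqref{eq:invert}.

Now replace $a(n)$ by $0$ for $d\mid n$. This makes $G$ symmetric and does not change the quotients $G(\zeta^jq)/G(q)$. By Lemma \ref{le:integral}(a), $(\zeta^n-1)\beta_{\varphi\circ a}(n)=0$ for all $n\ge1$. So $\varphi\circ a=0$ by \eqref{eq:invert}. As $\varphi$ is arbitrary, the exponents are rational.

It remains to prove the following for each prime power $\ell^j\mid d$: if $\ell^j\nmid n$, then $a(n)\in\Z$. We use induction on $j$, the case $j=0$ being empty. Let $\omega=e(1/\ell^j)$ and $1\le s<\ell$. By Lemma \ref{le:integral}(b), the series
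$$\frac{G(\omega^sq)}{G(q)}=\prod_{n\ge1}\Big(\frac{1-\omega^{sn}q^n}{1-q^n}\Big)^{a(n)}$$
has coefficients in $\Z[\omega]$. The factors with $\ell^j\mid n$ equal $1$. Those with $\ell^{j-1}\nmid n$ are units of $\Z[\omega][[q]]$, by the induction hypothesis. Remove these factors and multiply over $s$. We find that
$$\prod_{\ell^{j-1}\,\|\,n}\Big(\frac{1-q^{\ell n}}{(1-q^n)^\ell}\Big)^{a(n)}\in1+q\Z[[q]].$$
An element of $1+q\Z[[q]]$ has a unique expansion $\prod(1-q^m)^{c_m}$, and the $c_m$ are integers. Here $c_{\ell n}=a(n)$ for $\ell^{j-1}\,\|\,n$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vanish}]
The hypothesis says that
\begin{equation}\label{eq:relation}
\sum_{\zeta\in\boldsymbol\mu_M}\zeta^{-b}G(\zeta q)=0.
\end{equation}
Consider any minimal relation $\sum_{i=0}^sc_iG(\zeta_iq)=0$ with distinct $\zeta_i=e(x_i)\in\boldsymbol\mu_M$. Let $m$ be the order of the group generated by the $\zeta_i/\zeta_0$. By Lemmas \ref{le:wronskian} and \ref{le:mean}, $\beta_a(-n)=\beta_a(n)$ whenever $\zeta_i^n\ne\zeta_0^n$ for some $i$, that is, whenever $m\nmid n$. By \eqref{eq:invert}, the product
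$$\widetilde G(q):=\prod_{m\nmid n}(1-q^n)^{a(n)}$$
is symmetric. The omitted factor is a series in $q^m$, so it is common to all terms of the relation. Hence the $\widetilde G(\zeta_iq)$ satisfy the same minimal relation.

Let $\tilde f$ be the function attached to $\widetilde G$ in Section \ref{sec:modular}. Up to a scalar, the translates $\tilde f_{x_i}$ satisfy exactly one linear relation, and all its coefficients are nonzero. Each $\tilde f_{x_i}$ transforms by a character of a common congruence subgroup. Applying the elements of that subgroup to the relation shows that these characters coincide. So $\tilde f_{x_i}/\tilde f_{x_0}$ is a congruence function. It is a constant multiple of $G(\zeta_iq)/G(\zeta_0q)$, and therefore $\zeta_i/\zeta_0\in D(G)$.

Define $d$ by $\boldsymbol\mu_d=D(G)\cap\boldsymbol\mu_M$. We have shown that each minimal relation is supported on one coset of $\boldsymbol\mu_d$. Hence the part of \eqref{eq:relation} with $\zeta\in\boldsymbol\mu_d$ vanishes, which means that $b\bmod d$ is null. Since $g(0)=1$, we have $d>1$. Proposition \ref{pr:D} finishes the proof, with $G_0=\prod_{d\nmid n}(1-q^n)^{a(n)}$.
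\end{proof}

\section{Regular classes}

\subsection{Outline of the proof of Theorem \ref{th:structure}}

Let $G$ be as in the theorem. Choose $n_0\ge1$ with $a(n_0)\notin\Z$. By Proposition \ref{pr:D}, every element of $D(G)$ has order dividing $n_0$. So $D(G)=\boldsymbol\mu_d$ for some $d$, and
\begin{equation}\label{eq:distinct}
\chi_x=\chi_{x'}\text{ on some congruence subgroup}\iff d(x-x')\in\Z.
\end{equation}

Fix a class $b\bmod d$ that is not null. The function
$$e(\alpha\tau)\sum_{n\equiv b\ (\mathrm{mod}\ d)}g(n)q^n=\frac1d\sum_{j=0}^{d-1}e\Big(-\frac{(b+\alpha)j}{d}\Big)f_{j/d}(\tau)$$
is nonzero and transforms by $\chi$ on a congruence subgroup. If it were constant, then $\chi$ would be trivial on that subgroup, and $D(G)$ would be infinite. So by Lemma \ref{le:constant} it is unbounded at some cusp, which we may represent by a rational number. Thus there are $\Lambda>0$ and $x_1\in X_\Lambda$ such that
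\begin{equation}\label{eq:pole}
\sum_{j=0}^{d-1}w_\Lambda(x_1+j/d)\,e(-bj/d)\ne0.
\end{equation}

Choose a basis $\theta_0=1,\theta_1,\dots,\theta_r$ of $\Q+\Q\Lambda+\Q\alpha$. Write $\Lambda=\sum\Lambda^{(i)}\theta_i$ and $\alpha=\sum\alpha^{(i)}\theta_i$. Take $N$ as in Proposition \ref{pr:transform}, and also divisible by $d$ and by the denominators of all these coordinates.

Fix a class $\mathcal C$ modulo $N$ inside $b\bmod d$. The function $A:=A_n$ is the same for all $n\in\mathcal C$. By \eqref{eq:distinct} and \eqref{eq:pole}, on every sufficiently small congruence subgroup the character $\chi_{x_1}$ occurs in $A$ with nonzero total coefficient. Distinct characters are linearly independent, so $A$ satisfies the hypothesis of Lemma \ref{le:primes}. Let $\cP$ consist of the sufficiently large primes in the class given by that lemma. They are all congruent to $1$ modulo $N$.

\begin{proposition}\label{pr:half}
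For $p\in\cP$, the function $K_{\Lambda/p^2}$ vanishes on at most half of the classes modulo $Np$ in $\mathcal C$.
\end{proposition}

\begin{proposition}\label{pr:finite}
Only finitely many $n\in\mathcal C$ satisfy $K_{\Lambda/p^2}(n)=0$ for all primes $p$.
\end{proposition}

Only finitely many classes $\mathcal C$ arise. So Propositions \ref{pr:finite} and \ref{pr:circle} give Theorem \ref{th:structure}(i).

For (ii), use the primes $p\in\cP$ with $p\le4\pi\sqrt\Lambda\,X$. Their number $k$ satisfies $k\gg X/\log X$. By Proposition \ref{pr:half} and the Chinese remainder theorem, the $n\in\mathcal C$ at which all the corresponding $K_{\Lambda/p^2}$ vanish have relative density at most $2^{-k}$. By Proposition \ref{pr:circle}, the rest of $\mathcal C$ is covered by finitely many regular classes of rate at least $1/X$.

\subsection{Proofs of the two propositions}

The values of $A$ and the numbers $e(\theta_i)$ lie in a finitely generated field $\mathbb K$, since $\Gamma(N)$ is finitely generated. Let $p\equiv1\pmod N$ be a large prime, and suppose that $K_{\Lambda/p^2}(n)=0$ with $n\in\mathcal C$. In \eqref{eq:transform} we have $c\equiv-1/h\pmod p$. Attach to the summand of $h$ the vector
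$$\mathbf j(h):=\Big((n+\alpha^{(0)})h-\frac{\Lambda^{(0)}}h,\ \alpha^{(1)}h-\frac{\Lambda^{(1)}}h,\ \dots,\ \alpha^{(r)}h-\frac{\Lambda^{(r)}}h\Big)\in\mathbb F_p^{r+1}.$$
This summand is a $\mathbb K$-multiple of the number in Lemma \ref{le:kummer} indexed by $-\mathbf j(h)$. There are only $p-1$ summands. Therefore
\begin{equation}\label{eq:fibers}
\text{the summands in each fiber of $\mathbf j$ add up to zero.}
\end{equation}
This extends the classical cyclotomic proof that Kloosterman sums to a prime modulus are nonzero.

\medskip\noindent\emph{Case 1: $r\ge1$.}
Let $p\in\cP$. Some summand is nonzero, so \eqref{eq:fibers} gives $h\ne h'$ in $\mathbb F_p^\times$ with $\mathbf j(h)=\mathbf j(h')$. The first two coordinates yield
$$(n+\alpha^{(0)})hh'\equiv-\Lambda^{(0)},\qquad\alpha^{(1)}hh'\equiv-\Lambda^{(1)}\pmod p.$$
The rationals $\alpha^{(1)}$ and $\Lambda^{(1)}$ are not both zero. Since $p$ is large, the second congruence forces both to be nonzero. Hence
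$$n\equiv\Lambda^{(0)}\alpha^{(1)}/\Lambda^{(1)}-\alpha^{(0)}\pmod p.$$
This is a single class modulo $p$, and at most one integer satisfies the congruence for all $p\in\cP$. Both propositions follow in this case.

\medskip\noindent\emph{Case 2: $r=0$.}
Now $\Lambda$ and $\alpha$ are rational, and the exponential in \eqref{eq:transform} depends only on $h\bmod p$. So does $A(\gamma)$, and we denote it by $A_p(h)$. If $n+\alpha\equiv0\pmod p$, then $\mathbf j$ is injective and \eqref{eq:fibers} gives $A_p=0$. Otherwise the fibers of $\mathbf j$ are the sets $\{h,u/h\}$, where
$$u:=-\Lambda/(n+\alpha).$$
Then \eqref{eq:fibers} becomes
\begin{equation}\label{eq:pairing}
A_p(h)+A_p(u/h)=0\qquad\text{for all }h\in\mathbb F_p^\times.
\end{equation}

For $p\in\cP$, choose $h_0$ with $A_p(h_0)\ne0$. Let $\mathcal S$ be the set of $u\in\mathbb F_p^\times$ satisfying \eqref{eq:pairing}, and suppose $u_0\in\mathcal S$. For all $u\in\mathcal S$ we have
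$$A_p(u/h_0)=-A_p(h_0),\qquad A_p(u_0h_0/u)=A_p(h_0).$$
This exhibits two disjoint subsets of $\mathbb F_p^\times$ of size $|\mathcal S|$. So $|\mathcal S|\le(p-1)/2$. Since $u$ determines $n\bmod p$, Proposition \ref{pr:half} follows.

To prove Proposition \ref{pr:finite}, let $n\in\mathcal C$, $n\ne-\alpha$, satisfy $K_{\Lambda/p^2}(n)=0$ for all $p$. Then $u$ is a nonzero rational number independent of $p$. Define
$$\iota_u\begin{pmatrix}v&h\\c&p\end{pmatrix}:=\begin{pmatrix}v&-uc\\-h/u&p\end{pmatrix}.$$
This is transposition followed by conjugation by $\operatorname{diag}(-u,1)$, so it is an anti-automorphism of $SL_2(\Q)$. It maps some $\Gamma(N')\subset\Gamma(N)$ into $\Gamma(N)$. Thus $A+A\circ\iota_u$ is a linear combination of characters of $\Gamma(N')$.

By \eqref{eq:pairing}, this combination vanishes at every matrix whose lower right entry is a large prime. By Lemma \ref{le:primes} and Dirichlet's theorem, it vanishes on a congruence subgroup. So the character $\chi_{x_1}$ in $A$ must be cancelled. That is, for some $x\in X_\Lambda$,
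$$\chi_{x_1}=\chi_x\circ\iota_u\quad\text{on a congruence subgroup.}$$

Suppose that there are more than $2|X_\Lambda|$ such integers $n$. Then two of them give the same $x$, and values $u\ne u'$ of the same sign. We may assume $u/u'=s/t$ with integers $0<s<t$. The maps $\iota_u$ and $\iota_{u'}$ differ by conjugation by $\operatorname{diag}(s,t)$. So $\chi_x$ is invariant under this conjugation on a congruence subgroup. This says that $f_x(s\tau)/f_x(t\tau)$ is a congruence function. Hence Lemma \ref{le:integral} applies to
$$U_G=G(\xi q^s)/G(\xi q^t),\qquad\xi=e(x).$$
Part (a) gives $G^\varphi(\xi q^s)=G^\varphi(\xi q^t)$, which forces $G^\varphi=1$. As $\varphi$ is arbitrary, the exponents of $G$ are rational. By part (b), the coefficients of $U_G$ are algebraic integers. Compare the coefficients of $q^{sm}$ in $G(\xi q^s)=U_G\,G(\xi q^t)$. Since $s<t$, induction on $m$ shows that every $g(m)$ is an algebraic integer, and hence an integer. Then all the exponents of $G$ are integers, contrary to our hypothesis. This proves Proposition \ref{pr:finite}, and with it Theorem \ref{th:structure}.\qed

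\subsection{Proof of Theorem \ref{th:large}}

It is enough to treat $\delta>0$, since the same argument applies to $1/G$. For $x\in\Q/\Z$, let $\Lambda(x)$ be the largest index occurring in \eqref{eq:w}. By Lemma \ref{le:constant} and \eqref{eq:support}, $\Lambda(x)$ has a positive maximum $\Lambda^*$, attained at finitely many points $x_1,\dots,x_s$. At all other points $\Lambda(x)\le\Lambda^{**}$, for some $0\le\Lambda^{**}<\Lambda^*$. Let $M$ be a common denominator of the $x_i$.

With $z=e(\tau/(N_0M^2))$, we can write
$$f^\delta(x_i-1/\tau)=C_i(\delta)\,e(-\delta\Lambda^*\tau)\,\phi_i(z)^\delta,\qquad C_i(\delta)\ne0,\quad\phi_i\in1+z\CC[[z]].$$
The $\phi_i$ are distinct. Otherwise two translates $f_{x_i}$ would be proportional, and $G(\zeta q)=G(q)$ for some root of unity $\zeta\ne1$.

Divide the Wronskian of $\phi_1^\delta,\dots,\phi_s^\delta$ by $\prod\phi_i^\delta$. The result is a polynomial in $\delta$ over $\CC[[z]]$, with leading coefficient
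$$\prod_{i<j}\big(\phi_j'/\phi_j-\phi_i'/\phi_i\big)\ne0.$$
Let $R$ be the order in $z$ of this leading coefficient. For all large $\delta$, the Wronskian then has order at most $R$. So every nontrivial linear combination of the $\phi_i^\delta$ has order less than $R+s$.

Take $\delta$ so large that also $\delta(\Lambda^*-\Lambda^{**})>R+s$. For $0\le j<R+s$, the coefficient of $z^j$ in
$$\sum_{i=1}^sC_i(\delta)\,e(-(n+\alpha\delta)x_i)\,\phi_i(z)^\delta$$
is the sum $K_\Lambda(n)$ of $G^\delta$ with $\Lambda=\delta\Lambda^*-j/(N_0M^2)$. These sums have period $M$, and no other nonzero $K_\Lambda$ has index in this range or above it. For each $n$, one of them is nonzero. Proposition \ref{pr:circle} completes the proof.\qed

\section{Aperiodic sign patterns}

We use a criterion of Pringsheim type: a series with coefficients of one sign cannot stay bounded at $q=1$ and be unbounded elsewhere.

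\begin{lemma}\label{le:criterion}
Let $G$ be symmetric with $a(1)\notin\Z$. Suppose that
\begin{equation}\label{eq:criterion}
\sum_{x\in M^{-1}\Z/\Z}w_\Lambda(x)e(-bx)=0\qquad\text{for all }\Lambda>0.
\end{equation}
Then $g(n)$ is infinitely often positive and infinitely often negative in the class $b\bmod M$.
\end{lemma}

\begin{proof}
By \eqref{eq:w} and \eqref{eq:criterion}, the series $R(q):=\sum_{n\equiv b\ (\mathrm{mod}\ M)}g(n)q^n$ is bounded as $q\to1^-$. If the conclusion fails, then its coefficients are eventually nonnegative or eventually nonpositive. They are then absolutely summable. So
$$F(\tau):=e(\alpha\tau)R(q)=\frac1M\sum_{j=0}^{M-1}e\Big(-\frac{(b+\alpha)j}{M}\Big)f_{j/M}(\tau)$$
is bounded for $\Im\tau\le1$.

By Proposition \ref{pr:D}, $D(G)$ is trivial. So the characters $\chi_{j/M}$ of $\Gamma(N_0M^2)$ are distinct. By their linear independence, $f$ is a finite linear combination of functions $F\circ\gamma$. Each $F\circ\gamma$ is bounded near every real point other than $\gamma^{-1}\infty$. Hence $f$ is bounded near all but finitely many rationals. Every cusp has infinitely many rational representatives, so $f$ is constant by Lemma \ref{le:constant}. This contradicts $a(1)\ne0$.
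\end{proof}

For both families we verify \eqref{eq:criterion} one denominator at a time, by an involution on the numerators. This also proves aperiodicity, because any proposed period divides one of the moduli in Theorem \ref{th:aperiodic}.

\subsection{Proof of Theorem \ref{th:aperiodic}(i)}

Here $a(1)=\delta\notin\Z$, and
$$G(q)=\prod_{m\mid6}(q^m;q^m)_\infty^{\nu_m},\qquad(\nu_1,\nu_2,\nu_3,\nu_6)=(\delta,\ \delta-3,\ -\delta-3,\ 6-\delta).$$
Let $s(h,k)$ be the Dedekind sum, let $d_m=\gcd(m,k)$, and let $q=e(h/k+iy)$ with $\gcd(h,k)=1$. The transformation law of $\log\eta$ \cite[Ch.~3]{Apo} gives, as $y\to0^+$,
\begin{align*}
\log(q^m;q^m)_\infty={}&-\frac{\pi d_m^2}{12mk^2y}-\pi i\,s\Big(\frac{mh}{d_m},\frac{k}{d_m}\Big)-\frac12\log\frac{mky}{d_m}\\
&+\frac{\pi my}{12}+O\big(e^{-2\pi d_m^2/(mk^2y)}\big).
\end{align*}
So the largest index in \eqref{eq:w} is $-(24k^2)^{-1}\sum\nu_md_m^2/m$. For $\gcd(k,6)=1,2,3,6$, the last sum equals respectively
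$$\delta-\tfrac32,\qquad2\delta-3,\qquad-3\delta-\tfrac32,\qquad21-6\delta.$$
In our range of $\delta$, positive indices therefore occur only when $k=3c$ with $c$ odd. The largest index is then $\Lambda=(2\delta+1)/(16k^2)\le1/(2k^2)$. Since $d_m^2/m\ge1/2$ for each $m$, there is no other positive index. Moreover,
\begin{equation}\label{eq:w-cubic}
\begin{gathered}
w_\Lambda(h/k)=2^{-3/2}e(-S(h)/2),\\
S(h):=\delta s(h,k)+(\delta-3)s(2h,k)-(\delta+3)s(h,c)+(6-\delta)s(2h,c).
\end{gathered}
\end{equation}

Put $t(h,k):=12k\,s(h,k)\in\Z$, and let $\bar h$ be the inverse of $h$ modulo $k$. For every odd $k$ we have the classical relations \cite[Ch.~3]{RG}
$$s(\bar h,k)=s(h,k),\qquad t(h,k)\equiv h+\bar h\pmod k,$$
$$t(h,k)\equiv k+1-2\Big(\frac hk\Big)\pmod8.$$
Define the involution $h\mapsto h'$ by $2hh'\equiv1\pmod k$. It interchanges $s(h,k)$ with $s(2h,k)$, and $s(h,c)$ with $s(2h,c)$. So $\delta$ cancels from the difference
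$$E:=4k\big(S(h)-S(h')\big)=\big[t(h,k)-t(2h,k)\big]-9\big[t(h,c)-t(2h,c)\big].$$
The two brackets are congruent to $h'-h$ modulo $k$ and modulo $c$ respectively. Hence $E\equiv8(h-h')\pmod k$.

Modulo $8$, the first bracket is $0$ if $(\frac2k)=1$ and $4$ otherwise. The same holds for the second bracket, with $c$ in place of $k$. Since $(\frac2k)=-(\frac2c)$, we get $E\equiv4\pmod8$. Thus $E\equiv8(h-h')+4k\pmod{8k}$, that is,
$$\frac{S(h)-S(h')}2\equiv\frac{h-h'}k+\frac12\pmod1.$$
By \eqref{eq:w-cubic}, this says that
$$w_\Lambda(h/k)\,e(h/k)=-w_\Lambda(h'/k)\,e(h'/k).$$
Summing over $h$ and over $k\mid M$ gives \eqref{eq:criterion} with $b=-1$, for every $M$.\qed

\subsection{Proof of Theorem \ref{th:aperiodic}(ii)}

Here $a(1)=\alpha=\delta$. Formula \eqref{eq:order} gives $\mu(h/k)=0$ if $8\nmid k$, and
$$\mu(h/k)=-\frac\delta2\big((-1)^{k/8}+(-1)^{(h^2-1)/8}\big)\qquad\text{if }8\mid k.$$
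Positive indices therefore occur only at $x=h/k$ with $k\equiv8\pmod{16}$ and $h\equiv\pm3\pmod8$.

Given such an $x$, choose $h'$ with $hh'\equiv-1\pmod k$. Then $h'\equiv-h\pmod8$. Put $x'=h'/k$ and
$$\sigma:=\begin{pmatrix}h'&-(1+hh')/k\\k&-h\end{pmatrix}\in\Gamma_0(8),\qquad\text{so that}\quad\sigma\tau=x'-\frac1{k^2(\tau-x)}.$$
As functions of the first column of a matrix, both signs in the formula for $\mu$ are characters of $\Gamma_0(8)$. Both take the value $-1$ at $\sigma$. Also, $\sigma$ preserves the set of cusps with $8\mid k$, which is the $\Gamma_0(8)$-orbit of $\infty$. Hence $\mu(\sigma\mathfrak a)=-\mu(\mathfrak a)$ for every cusp $\mathfrak a$. By Lemma \ref{le:constant}, $f(\sigma\tau)f(\tau)$ is a nonzero constant $C$. It follows that
$$f(x-1/\tau)=\frac{C}{f(x'+\tau/k^2)},\qquad f(x'-1/\tau)=\frac{C}{f(x+\tau/k^2)}.$$
Since $f(\tau)=e(\delta\tau)(1+O(q))$ and $\delta<1$, the only positive index at $x$ or $x'$ is $\Lambda=\delta/k^2$. Furthermore,
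$$w_\Lambda(x)=C\,e\big(-\delta(x+x')\big)=w_\Lambda(x').$$

Now let $b=2m$, $M=2^jm$ and $k\mid M$. Then $k/8$ is an odd divisor of $m$, and $h-h'$ is twice an odd number. So $b(x-x')\in\frac12+\Z$. The terms of $x$ and $x'$ in \eqref{eq:criterion} therefore cancel, and Lemma \ref{le:criterion} applies.\qed

\begin{thebibliography}{99}

\bibitem{AG} K. Alladi and B. Gordon, Vanishing coefficients in the expansion of products of Rogers--Ramanujan type, \emph{Contemp. Math.} \textbf{166} (1994), 129--139.

\bibitem{AB} G. E. Andrews and D. M. Bressoud, Vanishing coefficients in infinite product expansions, \emph{J. Austral. Math. Soc. Ser. A} \textbf{27} (1979), 199--202.

\bibitem{Apo} T. M. Apostol, \emph{Modular Functions and Dirichlet Series in Number Theory}, 2nd ed., Springer, 1990.

\bibitem{BBHK} K. Banerjee, K. Bringmann, B. Heim and B. Kane, On sign patterns of Fourier coefficients of theta quotients, arXiv:2610.41569.

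\bibitem{BHHK} K. Bringmann, G.-N. Han, B. Heim and B. Kane, Periodic sign changes for weakly holomorphic $\eta$-quotients, arXiv:2409.07164.

\bibitem{BHK} K. Bringmann, B. Heim and B. Kane, On a sign-change conjecture of Schlosser and Zhou, arXiv:2406.03453.

\bibitem{Car} H. Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, \emph{Mathematica (Cluj)} \textbf{7} (1933), 5--31.

\bibitem{CY} S. H. Chan and H. Yesilyurt, The periodicity of the signs of the coefficients of certain infinite products, \emph{Pacific J. Math.} \textbf{225} (2006), 13--32.

\bibitem{Che} S. Chern, Asymptotics for the Taylor coefficients of certain infinite products, arXiv:1902.10839.

\bibitem{CT} S. Chern and D. Tang, General coefficient-vanishing results associated with theta series, arXiv:2208.09882.

\bibitem{DHMY} T. Daniels, T. Huber, J. McLaughlin and D. Ye, Vanishing coefficients in products of quintuple products, arXiv:2606.06701.

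\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GO} S. Gun and J. Oesterl\'e, The circle method and non lacunarity of modular functions, arXiv:1210.5608.

\bibitem{HL} B. He and L. Li, Some conjectures of Schlosser and Zhou on sign patterns of the coefficients of infinite products, arXiv:2509.10023.

\bibitem{KL} D. S. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem{Lec} C. Lech, A note on recurring series, \emph{Ark. Mat.} \textbf{2} (1953), 417--421.

\bibitem{Pad} J. S. Padhi, Sign patterns of real powers of infinite products: resolution of four conjectures of Schlosser and Zhou, arXiv:2609.22324.

\bibitem{RG} H. Rademacher and E. Grosswald, \emph{Dedekind Sums}, Carus Math. Monographs 16, Mathematical Association of America, 1972.

\bibitem{RS} B. Richmond and G. Szekeres, The Taylor coefficients of certain infinite products, \emph{Acta Sci. Math. (Szeged)} \textbf{40} (1978), 347--369.

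\bibitem{SZ} M. J. Schlosser and N. H. Zhou, On the infinite Borwein product raised to a positive real power, \emph{Ramanujan J.} \textbf{61} (2023), 515--543.

\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem{Wan} L. Wang, Sign changes of coefficients of powers of the infinite Borwein product, arXiv:2108.03932.

\end{thebibliography}

\end{document}
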